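# On the semiclassical limit of $\varphi^4_2$ in infinite volume

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Barashkov and Gubinelli that the $\varphi^4_2$ measures are tight as the volume cutoff is removed, and that any family of infinite volume limits satisfies a Laplace principle as $\hbar\to0$, with the classical action as rate function. The volume is controlled by a submultiplicativity property of the partition function, which follows from Jensen's inequality. What remains is Nelson's estimate in a ball and a deterministic Cameron–Martin shift. The cutoff regions may be arbitrary bounded measurable sets.

**A.M.S. subject classification:** 60F10, 81T08

The subject of this paper is the Euclidean field on $\mathbb R^2$ with formal density $e^{-J(\phi)/\hbar}$, where
$$J(\phi)=\frac12\int_{\mathbb R^2}\big(|\nabla\phi|^2+m^2\phi^2\big)+\lambda\int_{\mathbb R^2}\phi^4,\qquad m,\lambda>0. \tag{1}$$
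Barashkov and Gubinelli [1] showed that its finite volume approximations are tight, and that their accumulation points, however chosen, obey a Laplace principle with rate function $J$ ([1], Theorem 26). We prove both statements by an elementary argument. They are collected in Theorem 8.

The proof in [1] is the only one we know for this Laplace principle on the plane. It relaxes the Boué–Dupuis control problem to a space of laws and derives a forward–backward stochastic equation for the minimizers. That equation is estimated in weighted Besov spaces and then carried through two limits. On tori, the semiclassical limit has been studied by Gess, Seong and Tsatsoulis [9] in two dimensions and by Klose and Mayorcas [15] in three. Tightness on the plane, for various cutoffs, can be obtained from correlation inequalities [14], from cluster expansions at weak coupling [12], or from a priori estimates for the Langevin equation, as in Gubinelli and Hofmanová [13], Duch, Dybalski and Jahandideh [8] and Bauerschmidt, Dagallier and Weber [2]. None of these tools is needed here. In particular we solve no equation and never multiply a Wick power by a random function.

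Informally, the argument goes as follows. Write $F(q)$ for the logarithm of the partition function with interaction $\int[\![q(x,\psi(x))]\!]\mathrm dx$. We need an upper bound on $F(q+w)-F(q)$, for a local perturbation $w$, which does not depend on the support of $q$. Suppose that $v\mapsto(\chi_1v,\chi_2v)$ is a contraction from $H^1$ to $H^1\oplus H^1$. Then a free field $\psi$ can be coupled to two *independent* free fields whose conditional means given $\psi$ are $\chi_1\psi$ and $\chi_2\psi$. Wick powers are compatible with conditioning, so Jensen's inequality yields
$$F\big(q_1(x,\chi_1t)+q_2(x,\chi_2t)\big)\leqslant F(q_1)+F(q_2).$$
With $q_1=q$, the first term on the right is exactly the volume dependent quantity that we have to cancel. We take $\chi_1$ vanishing on a ball and use $q_2$ to put any interaction we like in that ball. Some interaction is lost outside the ball, since $\chi_1$ approaches $1$ only at infinity, but an average over the radius restores it.

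Section 1 contains this inequality and the form of Nelson's estimate that we use. In Section 2 we carry out the average and deduce tightness. Section 3 is devoted to the large deviations. The other results of [1] (the forward–backward equation itself, quartic tail bounds and the exponential model) are not discussed.

Several ingredients are classical. Lemma 2 is Nelson's argument [16], arranged to allow a vanishing quartic coefficient. The coupling in Lemma 3 is the probabilistic form of the second quantization of a contraction [17, 18]. Its combination with Jensen's inequality is a two-field version of the conditioning inequality of Guerra, Rosen and Simon [14]. Second quantized partitions of unity were used by Dereziński and Gérard [6, 7] to study Hamiltonians, and condition (6) below is of the type met in IMS localization [4]. Related Gaussian inequalities under block covariance conditions appear in Chen, Dafnis and Paouris [3]. Controlling the infinite volume limit by bounds on local perturbations goes back to Glimm and Jaffe [10]. Section 3 follows the usual pattern of Schilder's theorem [5]. What we have not found in the literature is the use of Lemma 3 to obtain the volume independent bound of Theorem 5.

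**Notation.** Let $\langle x\rangle=(1+|x|^2)^{1/2}$, and let $\langle\phi,f\rangle$ be the pairing between $\mathcal S'(\mathbb R^2)$ and $\mathcal S(\mathbb R^2)$. The space $\mathcal S'(\mathbb R^2)$ may carry either its weak or its strong topology. We norm $H^s=H^s(\mathbb R^2)$ by $\|(m^2-\Delta)^{s/2}f\|_{L^2}$ and recall that $H^1\subset L^4$ continuously. A Gaussian free field (GFF) is a centered Gaussian element $\psi$ of $\mathcal S'(\mathbb R^2)$ with covariance $(m^2-\Delta)^{-1}$, and $\mu$ is its law. All constants may depend on $m$.

Fix a smooth function $\zeta$ supported in the unit ball whose translates $\zeta_y=\zeta(\cdot-y)$, $y\in\mathbb Z^2$, sum to one. For $\kappa>0$ let $X_\kappa$ be the weighted Sobolev space with norm
$$\|\phi\|_{X_\kappa}^2=\sum_{y\in\mathbb Z^2}\langle y\rangle^{-2-\kappa}\|\zeta_y\phi\|^2_{H^{-\kappa}}.$$
It is a separable Hilbert space. The embeddings $H^1\subset X_{\kappa/2}\subset X_\kappa\subset\mathcal S'(\mathbb R^2)$ are continuous, and the middle one is compact by Rellich's theorem and the gain in the weight.

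## 1 A splitting inequality for 2d Euclidean fields

**Definition 1.** *A potential is a function $q(x,t)=\sum_{n=1}^4a_n(x)t^n$ on $\mathbb R^2\times\mathbb R$ whose coefficients are measurable, bounded and of bounded support. It is $K$-stable if $|a_n|\leqslant K$ for all $n$ and $q\geqslant-K$. For a bounded function or a constant $\chi$ we put*
$$q^{[\chi]}(x,t):=q(x,\chi(x)t).$$

We recall the construction of Wick polynomials [11, 18]. Let $\psi$ be a GFF, $\eta_\varepsilon$ a standard even mollifier, $\psi_\varepsilon=\eta_\varepsilon*\psi$ and $c_\varepsilon=\mathbb E[\psi_\varepsilon(0)^2]\leqslant C(1+|\log\varepsilon|)$. Set
$$[\![q]\!]_c:=q-\frac c2\partial_t^2q+\frac{c^2}8\partial_t^4q,\qquad V_{q,\varepsilon}(\psi):=\int[\![q]\!]_{c_\varepsilon}(x,\psi_\varepsilon(x))\,\mathrm dx .$$
As $\varepsilon\to0$ these centered variables converge to a limit $V_q(\psi)$, linear in $q$. For some $\alpha>0$,
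$$\|V_q-V_{q,\varepsilon}\|_{L^p(\mu)}\leqslant Cp^2\varepsilon^\alpha\max_n\|a_n\|_{L^2},\qquad p\geqslant2,\quad\varepsilon\leqslant1. \tag{2}$$
Indeed, let $G\in W^{1,1}\cap L^8$ be the kernel of $(m^2-\Delta)^{-1}$. The term of degree $n$ in the difference has variance $n!\langle a_n,k*a_n\rangle$, where $k=G^n-2(\eta_\varepsilon*G)^n+(\eta_\varepsilon*\eta_\varepsilon*G)^n$. By interpolation between $L^1$ and $L^8$, $\|k\|_{L^1}$ is bounded by a constant times a positive power of $\varepsilon$. The case $p>2$ follows from the hypercontractive bound $\|Y\|_{L^p}\leqslant(p-1)^2\|Y\|_{L^2}$ for Gaussian polynomials of degree at most four ([18], Chapter I).

Suppose that $Y$ is centered and jointly Gaussian with $\psi$, and that $\mathbb E[\langle\psi,f\rangle Y]=\langle v,f\rangle$ for some $v\in H^1$ and all test functions $f$. Then
$$\mathbb E\big[V_q(\psi)\,e^{Y-\mathbb E[Y^2]/2}\big]=\int q(x,v(x))\,\mathrm dx. \tag{3}$$
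To see this, note that under the tilted measure $\psi_\varepsilon(x)$ is Gaussian with mean $(\eta_\varepsilon*v)(x)$ and variance $c_\varepsilon$. Hence $V_{q,\varepsilon}$ has mean $\int q(x,\eta_\varepsilon*v)\mathrm dx$, and we let $\varepsilon\to0$.

We will work with
$$F(q):=\log\mathbb E\big[e^{-V_q(\psi)}\big]\in[0,+\infty],$$
which is convex in $q$ by Hölder's inequality. The next lemma is the only ultraviolet estimate in the paper.

**Lemma 2.** *(Nelson's estimate) Let $q$ be $K$-stable and vanish for $x$ outside a set of area at most $M$, where $M\geqslant1$. Then $F(q)\leqslant C_KM^2$.*

**Proof.** For fixed $x$, the nonnegative polynomial $q(x,\cdot)+K$ is a sum of two squares of real polynomials of degree at most two. Each square is at most $5K$ on $[-1,1]$, so these polynomials have coefficients bounded in terms of $K$. For $P(t)=\beta_2t^2+\beta_1t+\beta_0$ one computes
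$$[\![P^2]\!]_c=(P-3\beta_2c)^2-6\beta_2^2c^2-(\beta_1^2-4\beta_2\beta_0)c .$$
Therefore
$$[\![q]\!]_c\geqslant-C_K(1+c)^2,\qquad c\geqslant0. \tag{4}$$
Let $s\geqslant2$ and $\varepsilon=e^{-\sqrt s}$. By (4) and (2) there is $b=b(K)\geqslant1$ such that
$$V_{q,\varepsilon}\geqslant-bMs,\qquad\|V_q-V_{q,\varepsilon}\|_{L^p(\mu)}\leqslant bMp^2e^{-\alpha\sqrt s}.$$
Markov's inequality with $p=s^2$ gives
$$\mu(V_q<-2bMs)\leqslant\mu(|V_q-V_{q,\varepsilon}|>bM)\leqslant\big(s^4e^{-\alpha\sqrt s}\big)^{s^2}\leqslant e^{-s^2} \tag{5}$$
for all $s\geqslant s_0$, where $s_0$ depends only on $\alpha$. With $T=2bM$ we conclude that
$$\mathbb E[e^{-V_q}]\leqslant e^{Ts_0}+T\int_{s_0}^\infty e^{Ts-s^2}\mathrm ds\leqslant e^{CT^2}.\qquad\square$$

We come to the inequality that controls the volume.

**Lemma 3.** *(Splitting) Let $\chi_1,\chi_2$ be bounded Lipschitz functions on $\mathbb R^2$ such that*
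$$\|\chi_1v\|_{H^1}^2+\|\chi_2v\|_{H^1}^2\leqslant\|v\|^2_{H^1},\qquad v\in H^1. \tag{6}$$
*Then for any potentials $q_1,q_2$,*
$$F\big(q_1^{[\chi_1]}+q_2^{[\chi_2]}\big)\leqslant F(q_1)+F(q_2).$$

**Proof.** For a GFF $\psi$, the map $I_\psi(v)=\langle\psi,(m^2-\Delta)v\rangle$ extends to a linear isometry from $H^1$ to centered Gaussian variables, and $\mathbb E[\langle\psi,f\rangle I_\psi(v)]=\langle v,f\rangle$. Conversely, by Minlos' theorem every such isometry comes from a GFF on the same probability space.

By (6), the difference between the right and left sides of (6) equals $\|Dv\|_{H^1}^2$ for a bounded operator $D$ on $H^1$. Take independent GFFs $\psi_1,\psi_2,\psi_3$. Then
$$I_\psi(v):=I_{\psi_1}(\chi_1v)+I_{\psi_2}(\chi_2v)+I_{\psi_3}(Dv)$$
is an isometry, and so defines a GFF $\psi$. Put $e_v=\exp(I_\psi(v)-\frac12\|v\|^2_{H^1})$. For $i=1,2$ we have $\mathbb E[\langle\psi_i,f\rangle I_\psi(v)]=\langle\chi_iv,f\rangle$. Two applications of (3) give
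$$\mathbb E[V_{q_i}(\psi_i)\,e_v]=\int q_i(x,\chi_i(x)v(x))\,\mathrm dx=\mathbb E\big[V_{q_i^{[\chi_i]}}(\psi)\,e_v\big].$$
The $e_v$ span a dense subspace of the square integrable functions of $\psi$. Hence
$$\mathbb E[V_{q_i}(\psi_i)\,|\,\psi]=V_{q_i^{[\chi_i]}}(\psi).$$
By the conditional Jensen inequality and the independence of $\psi_1$ and $\psi_2$,
$$\exp F\big(q_1^{[\chi_1]}+q_2^{[\chi_2]}\big)\leqslant\mathbb E\big[e^{-V_{q_1}(\psi_1)-V_{q_2}(\psi_2)}\big]=e^{F(q_1)}e^{F(q_2)}.\qquad\square$$

**Corollary 4.** *Let $\rho\colon\mathbb R^2\to[0,1]$ be Lipschitz with $|\nabla\rho|\leqslant m\rho/2$ almost everywhere. If $q,h$ are potentials and $h$ vanishes for $x$ outside $\{\rho=1\}$, then*
$$F\big(q^{[1-\rho]}+h\big)\leqslant F(q)+F\big(h^{[2]}\big).$$

**Proof.** For $\chi\geqslant0$, the length of the vector $(\nabla(\chi v),m\chi v)$ is at most $\chi+|\nabla\chi|/m$ times that of $(\nabla v,mv)$. This factor is at most $1-\rho/2$ for $\chi_1=1-\rho$, and at most $3\rho/4$ for $\chi_2=\rho/2$. Since
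$$(1-\rho/2)^2+(3\rho/4)^2=1-\rho+\tfrac{13}{16}\rho^2\leqslant1,$$
condition (6) holds. Apply Lemma 3 with $q_1=q$ and $q_2=h^{[2]}$, noting that $q_2^{[\chi_2]}=h^{[\rho]}=h$. $\square$

## 2 The quartic interaction

Fix $g_0>0$, which need not be small. In this section $g\colon\mathbb R^2\to[0,g_0]$ is any measurable function of bounded support. By Lemma 2, $F(gt^4)$ is finite, so we can define the probability measure
$$\nu_g(\mathrm d\psi):=e^{-V_{gt^4}(\psi)-F(gt^4)}\mu(\mathrm d\psi).$$
The following bound reduces local expectations under $\nu_g$ to a partition function in a single ball.

**Theorem 5.** *Let $B$ be a closed ball of radius $R$, and let $w$ be a potential vanishing for $x\notin B$. Then*
$$\log\int e^{-V_w}\mathrm d\nu_g\leqslant\frac12F\Big(2\,(w+\mathbb 1_Bgt^4)^{[2]}\Big)+C,$$
*where $C$ depends only on $R$ and $g_0$.*

**Proof.** Let $L=(2\log4)/m$. For $k\geqslant0$ let $B_k$ be the closed ball concentric with $B$ of radius $R+kL$, and set
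$$\rho_k(x):=4^{-\operatorname{dist}(x,B_k)/L},\qquad\omega_k:=2^{-k-1},\qquad\sigma:=\sum_{k\geqslant0}\omega_k\big(1-(1-\rho_k)^4\big).$$
Each $\rho_k$ satisfies the assumption of Corollary 4 and equals $1$ on $B_k$. The $\omega_k$ sum to one, so $\sigma=1$ on $B$. On the annulus $A_k=B_k\setminus B_{k-1}$, $k\geqslant1$, we have $\rho_j\leqslant\min(1,4^{j-k+1})$, and therefore
$$0\leqslant\sigma\leqslant4\sum_{j\geqslant0}\omega_j\min(1,4^{j-k+1})\leqslant4\,(2^{-k}+2^{1-k})=24\,\omega_k. \tag{7}$$
Define
$$h_0:=2\,(w+\mathbb 1_Bgt^4),\qquad h_k:=\omega_k^{-1}\mathbb 1_{A_k}\sigma gt^4\quad(k\geqslant1).$$
Then $h_k$ vanishes outside $B_k$, and $\sum_k\omega_kh_k=w+\sigma gt^4$. Equivalently,
$$gt^4+w=\sum_{k\geqslant0}\omega_k\Big((gt^4)^{[1-\rho_k]}+h_k\Big).$$
Only finitely many terms are nonzero, since $g$ has bounded support. The convexity of $F$ and Corollary 4 give
$$\log\int e^{-V_w}\mathrm d\nu_g=F(gt^4+w)-F(gt^4)\leqslant\sum_{k\geqslant0}\omega_kF\big(h_k^{[2]}\big).$$
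The term $k=0$ is the one in the statement. For $k\geqslant1$, the potential $h_k^{[2]}$ is $384g_0$-stable by (7). By Lemma 2 these terms add up to at most $C_{g_0}\sum_{k\geqslant1}\omega_k(1+|B_k|)^2<\infty$. $\square$

**Corollary 6.** *Let $B$ be a closed ball of radius $R$.*

a) *If $w$ is a potential vanishing for $x\notin B$ and $w+\mathbb 1_Bgt^4$ is $K$-stable, then*
$$\int e^{-V_w}\mathrm d\nu_g\leqslant C(K,R,g_0).$$

b) *If $f$ is smooth and supported in $B$, then*
$$\int e^{\langle\psi,f\rangle}\nu_g(\mathrm d\psi)\leqslant C(R,g_0)\exp\big(8\|f\|^2_{H^{-1}}\big).$$

**Proof.** In case a), the argument of $F$ in Theorem 5 is $32K$-stable, and Lemma 2 applies. For b) take $w=-ft$. By convexity, the Gaussian Laplace transform and Lemma 2,
$$F(-4ft+32\,\mathbb 1_Bgt^4)\leqslant\tfrac12F(-8ft)+\tfrac12F(64\,\mathbb 1_Bgt^4)\leqslant16\|f\|^2_{H^{-1}}+C.\qquad\square$$

Tightness follows from the second bound in the same way as for a Gaussian measure.

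**Lemma 7.** *For every $\kappa>0$ there are $c,C>0$, depending only on $\kappa$ and $g_0$, such that*
$$\int\exp\big(c\|\psi\|^2_{X_\kappa}\big)\nu_g(\mathrm d\psi)\leqslant C.$$
*In particular the family $(\nu_g)_{0\leqslant g\leqslant g_0}$ is tight on $X_\kappa$, and hence on $\mathcal S'(\mathbb R^2)$.*

**Proof.** Expand each $\|\zeta_y\psi\|_{H^{-\kappa}}^2$ along an orthonormal basis of $H^\kappa$ made of test functions. This gives $\|\psi\|_{X_\kappa}^2=\sum_i\langle\psi,f_i\rangle^2$ for countably many nonzero smooth $f_i$, each supported in a ball of radius one. Put $\tau_i=\|f_i\|^2_{H^{-1}}$. Then $\tau:=\sum_i\tau_i=\int\|\psi\|^2_{X_\kappa}\mathrm d\mu$ is finite, because the weights are summable and
$$\int\|\zeta_y\psi\|^2_{H^{-\kappa}}\mathrm d\mu\leqslant C\iint|\hat\zeta(k-l)|^2\langle k\rangle^{-2\kappa}\langle l\rangle^{-2}\,\mathrm dk\,\mathrm dl<\infty .$$
By Corollary 6 b), the variables $Y_i=\tau_i^{-1/2}\langle\psi,f_i\rangle$ satisfy $\int e^{zY_i}\mathrm d\nu_g\leqslant Ce^{8z^2}$ for all real $z$, with $C=C(1,g_0)$. Averaging over a centered Gaussian $z$ of variance $1/32$ gives $\int e^{Y_i^2/64}\mathrm d\nu_g\leqslant\sqrt2\,C$. By convexity of the exponential,
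$$\int\exp\Big(\frac{\|\psi\|_{X_\kappa}^2}{64\tau}\Big)\mathrm d\nu_g\leqslant\sum_i\frac{\tau_i}\tau\int e^{Y_i^2/64}\mathrm d\nu_g\leqslant\sqrt2\,C.$$
For tightness, use this bound with $\kappa/2$ in place of $\kappa$ and the compactness of $X_{\kappa/2}\subset X_\kappa$. $\square$

## 3 Large deviations

Let $\hbar>0$ and let $\Lambda\subset\mathbb R^2$ be bounded and measurable. The measures considered in [1] are
$$\theta^\hbar_\Lambda(\mathrm d\phi)\propto\exp\Big(-\frac\lambda\hbar\int_\Lambda[\![\phi^4]\!]\Big)\mu^\hbar(\mathrm d\phi),$$
where $\mu^\hbar$ is the centered Gaussian measure with covariance $\hbar(m^2-\Delta)^{-1}$ and the Wick power refers to $\mu^\hbar$. By scaling,
$$\theta_\Lambda^\hbar=\operatorname{Law}_{\nu_g}(\hbar^{1/2}\psi),\qquad g=\lambda\hbar\mathbb 1_\Lambda. \tag{8}$$
We write $\Lambda\nearrow\mathbb R^2$ if every ball is eventually contained in $\Lambda$. Let $J$ be given by (1) on $H^1$, and let $J=+\infty$ elsewhere. Its sublevel sets are closed, bounded and convex in $H^1$, hence compact in $X_\kappa$ and in $\mathcal S'(\mathbb R^2)$.

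**Theorem 8.** *Let $m,\lambda,\kappa>0$.*

a) *For every $\hbar>0$ the family $(\theta^\hbar_\Lambda)_\Lambda$ is tight on $X_\kappa$ and on $\mathcal S'(\mathbb R^2)$.*

b) *If $\Lambda_\hbar\nearrow\mathbb R^2$ as $\hbar\to0$, at any rate, then $(\theta^\hbar_{\Lambda_\hbar})_\hbar$ satisfies the large deviation principle on $X_\kappa$ with speed $1/\hbar$ and good rate function $J$.*

c) *For each $\hbar$ let $\theta^\hbar$ be any weak accumulation point of $\theta^\hbar_\Lambda$ as $\Lambda\nearrow\mathbb R^2$. Then for every bounded continuous $\Phi\colon\mathcal S'(\mathbb R^2)\to\mathbb R$,*
$$\lim_{\hbar\to0}-\hbar\log\int e^{-\Phi(\phi)/\hbar}\,\theta^\hbar(\mathrm d\phi)=\inf_{\phi\in\mathcal S'(\mathbb R^2)}\{\Phi(\phi)+J(\phi)\}. \tag{9}$$

**Proof.** Part a) is Lemma 7 combined with (8).

For b) we take $\hbar\leqslant1$, so that Section 2 applies with $g_0=\lambda$. Abbreviate $g=\lambda\hbar\mathbb 1_{\Lambda_\hbar}$, $\nu=\nu_g$ and $\theta=\theta^\hbar_{\Lambda_\hbar}$. No constant below depends on $\hbar$.

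*The shift.* Let $u\in C_c^\infty(\mathbb R^2)$ be supported in a closed ball $B$, and let $\hbar$ be so small that $B\subset\Lambda_\hbar$. Introduce the tangent to $J$ at $u$ and the potential left over by the shift:
$$\ell_u(\phi):=J(u)+\big\langle\phi-u,(m^2-\Delta)u+4\lambda u^3\big\rangle,\qquad w:=6\lambda u^2t^2+4\lambda\hbar^{1/2}ut^3 .$$
Substitute $\psi+\hbar^{-1/2}u$ for $\psi$ in (8). By the Cameron–Martin formula, $\mu$ acquires the factor
$$\exp\big(-\hbar^{-1/2}\langle\psi,(m^2-\Delta)u\rangle-\|u\|_{H^1}^2/(2\hbar)\big).$$
Since $[\![\,\cdot\,]\!]_c$ commutes with translations of $t$,
$$V_{gt^4}(\psi+\hbar^{-1/2}u)=V_{gt^4}(\psi)+V_w(\psi)+4\lambda\hbar^{-1/2}\langle\psi,u^3\rangle+\frac\lambda\hbar\int u^4 .$$
The constant and linear terms in the exponent add up to $-\ell_u(u+\hbar^{1/2}\psi)/\hbar$. Thus for every Borel set $N$,
$$\int_Ne^{\ell_u/\hbar}\,\mathrm d\theta=\int\mathbb 1_N(u+\hbar^{1/2}\psi)\,e^{-V_w(\psi)}\,\nu(\mathrm d\psi). \tag{10}$$
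On $B$, with $z=\hbar^{1/4}t$, we have
$$\begin{aligned}w+gt^4&=\lambda t^2\big(2u^2+(2u+\hbar^{1/2}t)^2\big)\geqslant0,\\ -\hbar^{1/2}w+gt^4&=\lambda\big(z^4-4\hbar^{1/4}uz^3-6u^2z^2\big)\geqslant-C_u .\end{aligned}$$
As polynomials in $t$, both have coefficients bounded uniformly in $\hbar\leqslant1$. Corollary 6 a) yields
$$\int e^{-V_w}\mathrm d\nu\leqslant C_u,\qquad\int e^{\hbar^{1/2}V_w}\mathrm d\nu\leqslant C_u. \tag{11}$$

*Lower bound.* Let $O\subset X_\kappa$ be open, let $u\in O\cap C_c^\infty$, and let $N\subset O$ be an open ball of radius $\delta$ around $u$. On $N$ we have $\ell_u\leqslant J(u)+C_u\delta$. Hence (10) gives
$$\theta(O)\geqslant e^{-(J(u)+C_u\delta+\delta)/\hbar}\;\nu\Big(\|\psi\|_{X_\kappa}<\delta\hbar^{-1/2},\ \ \hbar^{1/2}V_w\leqslant\delta\hbar^{-1/2}\Big).$$
The last probability tends to one, by Lemma 7, the second bound in (11) and Markov's inequality. Letting $\hbar\to0$ and then $\delta\to0$, we get $\liminf\hbar\log\theta(O)\geqslant-J(u)$. Since $C_c^\infty$ is dense in $H^1$ and $J$ is continuous on $H^1$,
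$$\liminf_{\hbar\to0}\hbar\log\theta(O)\geqslant-\inf_OJ .$$

*Upper bound.* Let $\mathcal L$ consist of the functions $\ell_u$ with $u\in C_c^\infty$, and the functions $\phi\mapsto\langle\phi,f\rangle-8\|f\|^2_{H^{-1}}$ with $f\in C_c^\infty$. They are all continuous on $X_\kappa$. Each $\ell\in\mathcal L$ satisfies
$$\int e^{\ell/\hbar}\mathrm d\theta\leqslant C_\ell\qquad\text{for small }\hbar. \tag{12}$$
For the first kind this follows from (10) and (11). For the second it is Corollary 6 b) applied to $\hbar^{-1/2}f$.

Moreover $\sup_{\ell\in\mathcal L}\ell\geqslant J$. Indeed, if $\phi\in H^1$, then $\ell_u(\phi)\to J(\phi)$ as $u\to\phi$ in $H^1$. If $\phi\notin H^1$, then $\langle\phi,f\rangle$ is unbounded on $\{f\in C_c^\infty:\|f\|_{H^{-1}}\leqslant1\}$, and the supremum is infinite.

Now let $A\subset X_\kappa$ be closed and let $\gamma<\inf_AJ$. By Lemma 7 and (8), the closure $\mathcal K$ in $X_\kappa$ of a large enough ball of $X_{\kappa/2}$ satisfies $\theta(\mathcal K^c)\leqslant Ce^{-\gamma/\hbar}$. The compact set $A\cap\mathcal K$ is covered by finitely many of the open sets $\{\ell>\gamma\}$, $\ell\in\mathcal L$. By (12), each of these has measure at most $C_\ell e^{-\gamma/\hbar}$. As $\gamma<\inf_AJ$ was arbitrary,
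$$\limsup_{\hbar\to0}\hbar\log\theta(A)\leqslant-\inf_AJ,$$
and b) is proved.

*Accumulation points.* Fix $\Phi$ as in c). For each $\hbar$, the function $e^{-\Phi/\hbar}$ is bounded, continuous and positive. By the definition of $\theta^\hbar$ we can choose $\Lambda_\hbar\supset B(0,1/\hbar)$ such that
$$\Big|\log\int e^{-\Phi/\hbar}\mathrm d\theta^\hbar-\log\int e^{-\Phi/\hbar}\mathrm d\theta^\hbar_{\Lambda_\hbar}\Big|\leqslant1 .$$
It is therefore enough to prove (9) with $\theta^\hbar_{\Lambda_\hbar}$ in place of $\theta^\hbar$. By Varadhan's lemma ([5], Theorem 4.3.1), a large deviation principle with good rate function implies the limit (9) for every bounded continuous function. We apply it to b) and the restriction of $\Phi$ to $X_\kappa$. The infima over $X_\kappa$ and over $\mathcal S'(\mathbb R^2)$ agree, since $J$ is infinite outside $H^1$. $\square$

**Remark 9.** Part c) contains Theorem 26 of [1], where $\Lambda$ runs over the dilates of a fixed set with $C^1$ boundary. Here the shape of $\Lambda$ plays no role, because Lemma 2 involves no derivative of the coefficients. The same proof gives (9) for functions $\Phi$ which are bounded and continuous only on $X_\kappa$, since by a) the accumulation points on $\mathcal S'(\mathbb R^2)$ and on $X_\kappa$ are the same.

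## Appendix A List of symbols

| | |
|---:|:---|
| $\mu$ | law of the GFF with covariance $(m^2-\Delta)^{-1}$ |
| $X_\kappa$ | weighted Sobolev space of order $-\kappa$ |
| $q^{[\chi]}$ | the potential $q(x,\chi(x)t)$ |
| $V_q$ | the Wick ordered integral of $q(x,\psi(x))$ |
| $F(q)$ | $\log\int e^{-V_q}\mathrm d\mu$ |
| $\nu_g$ | the $\varphi^4_2$ measure with coupling function $g$ |
| $\theta^\hbar_\Lambda$, $\theta^\hbar$ | the semiclassical measure (8) and an infinite volume limit of it |
| $J$, $\ell_u$ | the classical action and its tangent at $u$ |
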